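\documentclass[12pt,reqno]{amsart}
\usepackage{fullpage,amssymb,hyperref}
\newcommand{\Zz}{\mathbb{Z}}
\newcommand{\Qq}{\mathbb{Q}}
\newcommand{\Gal}{{\rm Gal}}
\newcommand{\ind}{{\rm ind}}
\newcommand{\GG}{\mathcal{G}}
\newcommand{\CC}{\mathcal{C}}
\newcommand{\PP}{\mathcal{P}}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theo}{Theorem}[section]
\newtheorem{lemma}[theo]{Lemma}
\newtheorem{coro}[theo]{Corollary}
\newtheorem{prop}[theo]{Proposition}
\theoremstyle{remark}
\newtheorem{rk}[theo]{Remark}

\title{Skew fields with prescribed finite Galois groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $H$ be a skew field of finite dimension over its centre. We show that a Hilbertian and ample centre gives almost no control over the finite Galois groups of $H$. For every $n$, there is such an $H$ of degree $n$ whose Galois groups are exactly the groups of order prime to $n$. In degree a power of $p$, we obtain every non-empty class of finite groups that is closed under quotients and under extensions with kernel of order prime to $p$. Under a natural hypothesis on the centre, no other class occurs. We then solve the automatic realization problem for these skew fields: the occurrence of $G_1$ forces that of $G_2$ if and only if $G_2$ is a quotient of $G_1$. In the opposite direction, every finite group is a Galois group over every countable existentially closed skew field, whatever its centre.
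\end{abstract}

\maketitle

\section{Introduction}

\subsection{Inverse Galois theory and the centre of a skew field}

An extension $L/H$ of skew fields\footnote{A skew field may be commutative. The word \emph{field}, used alone, always means a commutative field. Fields are denoted by lower case letters.} is \emph{Galois}, in Artin's sense, when $H$ is the set of fixed points of ${\rm Aut}(L/H)$. This group is then written $\Gal(L/H)$. Let $\GG(H)$ be the class of finite groups that occur as Galois groups over $H$. The inverse Galois problem over $H$ asks whether $\GG(H)$ contains all finite groups.

Most known positive answers are deduced from properties of the centre $h$ of $H$. When $H$ has finite dimension over $h$, Deschamps and Legrand \cite{DL20} describe the Galois extensions of $H$ with finite group in terms of those of $h$. They conclude that every finite group occurs over the rational function skew field $H(t)$ if $h$ contains an ample field\footnote{A field $k$ is \emph{ample} if, on every smooth geometrically integral $k$-curve, the set of $k$-points is empty or infinite.}. Other skew function fields are treated in \cite{ALP20,Beh21}, and a regular version of the problem in \cite{Ass25}. Finite embedding problems over $H$ are introduced by Behajaina, Deschamps and Legrand \cite{BDL22} and studied further in \cite{Leg21}. A different source of examples is the invariant theory of free skew fields (see Derksen and Vol\v{c}i\v{c} \cite{DV25}).

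\subsection{Three questions} \label{ssec:questions}

Over a Hilbertian field $k$, every Galois group over $k(t)$ is a Galois group over $k$, and every finite split embedding problem with abelian kernel has a solution (see \cite[Chapter 16]{FJ08}). If $k$ is also ample, Pop \cite{Pop96} shows that every finite split embedding problem over $k$ has a solution. This raises a first question.

\vspace{1mm}
\noindent
(A) \emph{If $H$ has finite dimension over a Hilbertian and ample centre, does every finite group occur over $H$? If not, what can $\GG(H)$ be?}
\vspace{1mm}

Over arbitrary fields there are \emph{automatic realizations}. For instance, if $p$ is an odd prime, a field with a cyclic extension of degree $p$ has cyclic extensions of all degrees $p^r$, by a theorem of Whaples \cite{Wha57}. The general study of such implications goes back to Jensen \cite{Jen89}.

\vspace{1mm}
\noindent
(B) \emph{For which finite groups $G_1$ and $G_2$ does $G_1\in\GG(H)$ imply $G_2\in\GG(H)$, for all skew fields $H$ of finite dimension over their centres?}
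\vspace{1mm}

Finally, the existentially closed fields are the algebraically closed ones, and these have no non-trivial Galois group. Existentially closed skew fields have been studied since the 1970s (see \cite{HW75}, \cite[\S6.5]{Coh95} and \S\ref{ssec:ec}).

\vspace{1mm}
\noindent
(C) \emph{Which finite groups occur over an existentially closed skew field?}
\vspace{1mm}

These are the skew analogues of classical questions. We know of no earlier answer to them, but we do not claim that they have been stated as conjectures.

\subsection{Contents of the paper}

We prove three results.

The first one answers (A). The \emph{degree} of $H$ is the square root of its dimension over its centre. For a prime $p$, call a class $\CC$ of finite groups \emph{$p$-stable} if it is non-empty, is closed under isomorphisms and quotients, and contains $G$ whenever it contains $G/N$ for a normal subgroup $N$ of order prime to $p$. For $n\geq 2$, call a field \emph{$n$-rich} if it is Hilbertian and ample, and if every finite embedding problem over it that is split, or has a kernel of order prime to $n$, has a solution. Every finite group is a Galois group over an $n$-rich field.

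\begin{theo} \label{thm:A}
{\rm 1)} For every $n\geq2$, there is a skew field $H$ of degree $n$ with $n$-rich centre such that $\GG(H)$ is the class of finite groups of order prime to $n$.

\noindent
{\rm 2)} Let $n\geq 2$ be a power of a prime $p$. A class of finite groups equals $\GG(H)$ for some skew field $H$ of degree $n$ with $n$-rich centre if and only if it is $p$-stable.
\end{theo}

\noindent
Theorem \ref{thm:main} is more precise. It obtains $H$ by extension of scalars from any given skew field of degree $n$, and it determines which finite split embedding problems over $H$ have a solution.

The second result answers (B).

\begin{theo} \label{thm:B}
Let $G_1$ and $G_2$ be finite groups. The following conditions are equivalent:

\noindent
{\rm i)} $G_1\in\GG(H)$ implies $G_2\in\GG(H)$, for every skew field $H$ of finite dimension over its centre;

\noindent
{\rm ii)} the same implication holds for those $H$ whose centre is moreover Hilbertian and ample;

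\noindent
{\rm iii)} $G_2$ is a quotient of $G_1$.
\end{theo}

The third result answers (C) in the countable case.

\begin{theo} \label{thm:C}
Every finite group is a Galois group over every countable existentially closed skew field.
\end{theo}

\noindent
The centre of such a skew field can be any countable field, for example $\Qq$, $\overline{\Qq}$ or $\mathbb{F}_2$.

For the first two theorems, we adjoin zero divisors to $H\otimes_h\ell$ for each unwanted Galois extension $\ell/h$, and we check that the wanted extensions are unaffected. The use of infinite towers of function fields controlled by index reduction is due to Merkurjev \cite{Mer91} and to Schofield and Van den Bergh \cite{SV92}. Related towers appear in \cite{RTY12} and, with Weil restrictions of Severi--Brauer varieties, in Chipchakov's construction of quasilocal fields \cite{Chi07}. Index reduction for Weil restrictions is studied in \cite{Sal93,MPW96}. We deduce the case needed here (Proposition \ref{prop:weil}) from \cite{SV92}. The third theorem rests on Cohn's coproducts of skew fields.

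\section{Preliminaries}

This section gathers the facts on Galois extensions and on central simple algebras that are used below.

\subsection{Galois extensions and embedding problems}

Let $H$ be a skew field of finite dimension over its centre $h$, possibly equal to $h$. Following \cite{BDL22}, a \emph{finite embedding problem} over $H$ is a surjection $\alpha\colon G\to\Gal(L/H)$, with $G$ finite and $L/H$ Galois. It is \emph{split} if $\alpha$ has a homomorphic section. A \emph{solution} is a Galois extension $F/H$ containing $L$, with an isomorphism $\Gal(F/H)\cong G$ under which $\alpha$ becomes restriction to $L$.

\begin{theo}[{\cite[Th\'eor\`eme 7]{DL20}, \cite[Th\'eor\`emes 1.1 and 2.2]{BDL22}}] \label{thm:dict}
\

\noindent
{\rm 1)} The Galois extensions of $H$ with finite group are the algebras $H\otimes_h\ell$, where $\ell/h$ is a finite Galois extension of fields such that $H\otimes_h\ell$ is a skew field. Restriction to $\ell$ identifies $\Gal(H\otimes_h\ell/H)$ with $\Gal(\ell/h)$.

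\noindent
{\rm 2)} A finite embedding problem $G\to\Gal(H\otimes_h\ell/H)$ has a solution if and only if the corresponding problem $G\to\Gal(\ell/h)$ has a solution $f/h$ such that $H\otimes_hf$ is a skew field.
\end{theo}

\noindent
The cited papers express the condition that $H\otimes_h\ell$ be a skew field in an equivalent way: the reduced norm of $H$ has no non-trivial zero over $\ell$.

We use freely that regularity of field extensions is transitive and passes to unions of chains. If $k'/k$ is regular and $\ell/k$ is finite Galois, then $\ell k'=\ell\otimes_kk'$ is Galois over $k'$, with the same group.

\subsection{Central simple algebras} \label{ssec:csa}

For a central simple $k$-algebra $A$ and a field extension $k'/k$, write $A_{k'}=A\otimes_kk'$. For $i\in\Zz$, let $A^i$ be an algebra whose Brauer class is $i$ times that of $A$. Suppose that $A$ is a skew field of degree $n$, with primary decomposition $A=\bigotimes_{p\mid n}A(p)$. The following facts are standard (see \cite{GS06} for background).

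\vspace{1mm}
\noindent
a) $A_{k'}$ is a skew field if and only if each $A(p)_{k'}$ is one.

\noindent
b) $A(p)$ remains a skew field over finite extensions of degree prime to $p$. If $p\nmid i$, then $A(p)^i$ and $A(p)$ have the same index.

\noindent
c) $A$ remains a skew field over $k(t)$ and over $k((t))$.

\noindent
d) The class of extensions $k'/k$ for which $A_{k'}$ is a skew field is closed under subextensions and unions of chains.
\vspace{1mm}

We also need the index reduction formula of Schofield and Van den Bergh.

\begin{theo}[\cite{SV92}] \label{thm:SV}
Let $A$ and $D$ be central simple $k$-algebras, and let $k'$ be the function field of the Severi--Brauer variety of $D$. Then $\ind(A_{k'})=\gcd_{i\in\Zz}\ind(A\otimes_kD^i)$.
\end{theo}

\begin{lemma} \label{lem:points}
Let $A$ be a skew field of degree $n$ with centre $k$, and let $X$ be a smooth geometrically integral $k$-variety. Suppose that, for each prime $p\mid n$, there is an extension $k_p/k$ such that $X(k_p)\neq\emptyset$ and $A(p)_{k_p}$ is a skew field. Then $A_{k(X)}$ is a skew field.
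\end{lemma}

\begin{proof}
Expansion at a $k_p$-point embeds $k_p(X)$, and hence $k(X)$, in $k_p((t_1))\cdots((t_r))$, where $r=\dim X$. By c) and d), $A(p)_{k(X)}$ is a skew field. Now apply a).
\end{proof}

\section{Generic extensions of the centre}

We construct here the two kinds of field extensions from which our centres are built. The first kind removes a Galois extension of a skew field, and the second creates one.

\subsection{Inserting a cyclic subfield}

\begin{lemma} \label{lem:cyclic}
Let $A$ be a skew field with centre $k$ and degree $p^a$, where $p$ is prime and $a\geq1$. Let $c/k$ be a cyclic extension of degree $p$. There is an extension $k'/k$ such that $A_{k'}$ is a skew field containing $c\otimes_kk'$ as a $k'$-subalgebra.
\end{lemma}

\begin{proof}
Let $V=(\Zz/p\Zz)^{a-1}$ act by translation on indeterminates $x=(x_v)_{v\in V}$. Put $k_1=k(x)^V$ and $m=c(x)$. Then $m/k_1$ is Galois with group $(\Zz/p\Zz)^a$. Let $\sigma_1,\dots,\sigma_a$ be a basis of this group. Form the skew polynomial ring $m[u_1,\dots,u_a]$, in which the $u_j$ commute and $u_jy=\sigma_j(y)u_j$ for $y\in m$. With $t_j=u_j^p$, put
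$$k_2=k_1(t_1,\dots,t_a),\qquad B=m[u_1,\dots,u_a]\otimes_{k_1[t_1,\dots,t_a]}k_2 .$$
Then $B$ is a tensor product of $a$ cyclic $k_2$-algebras of degree $p$. The $j$-th factor is generated by $u_j$ and by the subfield of $m$ fixed by all $\sigma_i$ with $i\neq j$. So $B$ has degree $p^a$, it contains $c\otimes_kk_2$, and $B^p$ is split.

We claim that, for every central simple $k_1$-algebra $C$,
\begin{equation} \label{eq:index}
p^a\ \text{ divides }\ \ind(C\otimes_{k_1}B^i)\quad\text{whenever } p\nmid i .
\end{equation}
Choose $i'$ with $ii'\equiv1\pmod p$. The $i'$-th power of $C\otimes B^i$ is Brauer equivalent to $C^{i'}\otimes B$, and the index of a power of an algebra divides the index of that algebra. We may therefore assume $i=1$.

Write $R=C\otimes_{k_1}m\cong{\rm M}_r(\Delta)$, with $\Delta$ a skew field, so that $r$ divides $\deg C$. Let $\varepsilon\in R$ be a diagonal matrix unit. Then $C\otimes B\cong{\rm M}_r(\varepsilon(C\otimes B)\varepsilon)$. The ring $\varepsilon R[u_1,\dots,u_a]\varepsilon$ is graded by $\mathbb{N}^a$, and its component of degree $\nu$ is $\varepsilon R\,\sigma^\nu(\varepsilon)u^\nu$. All the idempotents $\sigma^\nu(\varepsilon)$ have rank one, so a product of non-zero homogeneous elements is non-zero. Taking leading terms, we see that this ring has no zero divisors. Its central localization $\varepsilon(C\otimes B)\varepsilon$ has finite dimension over $k_2$, hence is a skew field. Thus $\ind(C\otimes B)=p^a\deg(C)/r$, which proves \eqref{eq:index}.

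Let $k'$ be the function field of the Severi--Brauer variety of $A_{k_2}\otimes B^{-1}$. By Theorem \ref{thm:SV},
$$\ind(A_{k'})=\gcd_{i\in\Zz}\ \ind\big(A_{k_2}^{1+i}\otimes B^{-i}\big).$$
If $p\nmid i$, the corresponding term is divisible by $p^a$, by \eqref{eq:index}. If $p\mid i$, then $B^{-i}$ is split, and the term equals $\ind(A_{k_2})$ by b). This is $p^a$, because $k_2$ lies in a purely transcendental extension of $k$. So $A_{k'}$ is a skew field. It has the same Brauer class and the same degree as $B_{k'}$. Hence it is isomorphic to $B_{k'}$, which contains $c\otimes_kk'$.
\end{proof}

\subsection{Removing a Galois extension}

\begin{prop} \label{prop:weil}
Let $A$ be a skew field of degree $n$ with centre $k$, let $p$ be a prime divisor of $n$, and let $\ell/k$ be a finite Galois extension. There is a regular extension $k'/k$ with the following two properties:

\noindent
{\rm 1)} $A_{\ell k'}$ is not a skew field;

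\noindent
{\rm 2)} if $e/k$ is a finite Galois extension such that $A_e$ is a skew field and $p$ divides $[\ell e:e]$, then $A_{ek'}$ is a skew field.
\end{prop}

\begin{proof}
Let $p^a$ be the degree of $A(p)$. Let $Y$ be the variety of right ideals of $A(p)$ of dimension $p^{2a-1}$, which is a twisted Grassmannian (see \cite[\S1.C]{KMRT}). Let $X$ be the Weil restriction of $Y_\ell$ from $\ell$ to $k$. Thus $X(f)=Y(\ell\otimes_kf)$ for every extension $f/k$. Geometrically, $X$ is a product of Grassmannians. So it is smooth and geometrically integral, and $k'=k(X)$ is regular over $k$.

The generic point of $X$ gives a point of $Y(\ell k')$, that is, a non-zero proper right ideal of $A(p)_{\ell k'}$. This proves 1).

For 2), we apply Lemma \ref{lem:points} to $A_e$ and $X_e$. First consider a prime $q\mid n$ with $q\neq p$, and take for $k_q$ a maximal subfield of $A(p)_e$. It splits $A(p)$, so $Y$ and $X$ have $k_q$-points. It has degree $p^a$ over $e$, so $A(q)_{k_q}$ is a skew field.

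It remains to treat $p$. Let $e_1\subseteq\ell e$ be the fixed field of a Sylow $p$-subgroup of $\Gal(\ell e/e)$. By b), $A(p)_{e_1}$ is a skew field. Since $\Gal(\ell e/e_1)$ is a non-trivial $p$-group, $\ell e$ contains a cyclic extension $c$ of $e_1$ of degree $p$. Lemma \ref{lem:cyclic} gives an extension $k_p/e_1$ such that $A(p)_{k_p}$ is a skew field containing $c'=c\otimes_{e_1}k_p$. In particular, $c'$ is a field of degree $p$ over $k_p$. The algebra $A(p)_{c'}$ is then a $p\times p$ matrix algebra over the centralizer of $c'$, so $Y(c')\neq\emptyset$.

As $\ell/k$ is Galois, the $e_1$-algebra $\ell\otimes_ke_1$ is a product of copies of $\ell e$. Hence there is a homomorphism of $e_1$-algebras $c\to\ell\otimes_ke_1$. It induces a homomorphism $c'\to\ell\otimes_kk_p$. Therefore $X(k_p)=Y(\ell\otimes_kk_p)$ is non-empty, as required.
\end{proof}

\subsection{Creating a Galois extension}

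We say that a finite embedding problem is \emph{of type $n$} if it is split or if its kernel has order prime to $n$.

\begin{prop} \label{prop:generic}
Let $A$ be a skew field of degree $n$ with centre $k$, and let $\alpha\colon G\to\Gal(\ell/k)$ be a finite embedding problem of type $n$. There are a regular extension $k'/k$ and a solution $f/k'$ of the induced problem $G\to\Gal(\ell k'/k')$ with the following two properties:

\noindent
{\rm 1)} if $A_\ell$ is a skew field, then so is $A_f$;

\noindent
{\rm 2)} if $e/k$ is a finite Galois extension and $A_e$ is a skew field, then so is $A_{ek'}$.
\end{prop}

\begin{proof}
Let $G$ act on $f=\ell(x_g: g\in G)$, through $\alpha$ on $\ell$ and by translation on the indeterminates. Put $k'=f^G$. Then $\ell k'=f^{\ker\alpha}$ has degree $[\ell:k]$ over $k'$, so $\ell\otimes_kk'=f^{\ker\alpha}$. This field is regular over $\ell$, and hence $k'$ is regular over $k$. By construction, $f/k'$ is a solution. Property 1) holds because $f/\ell$ is purely transcendental.

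To prove 2), fix a prime $p\mid n$. Let $S$ be a complement to $\ker\alpha$ if $\alpha$ is split, and a Sylow $p$-subgroup of $G$ otherwise. In both cases, $S$ acts faithfully on $\ell$, and $k_1=\ell^S$ has degree prime to $p$ over $k$. By Galois descent, the space $\bigoplus_g\ell x_g$ has a basis fixed by $S$. So $f^S$ is purely transcendental over $k_1$.

The algebra $e\otimes_kk_1$ has a factor $e_1$ which is a field of degree prime to $p$ over $e$. The inclusion $k'\subseteq f^S$ embeds $ek'$ in $e_1\otimes_{k_1}f^S$, which is a purely transcendental extension of $e_1$. By b), c) and d), $A(p)_{ek'}$ is a skew field. We conclude by a).
\end{proof}

\section{Prescribing the Galois groups}

The aim of this section is the following result, together with Theorems \ref{thm:A} and \ref{thm:B}.

\begin{theo} \label{thm:main}
Let $H_0$ be a skew field of degree $n\geq2$ with centre $h_0$. For each prime $p\mid n$, let $\CC_p$ be a $p$-stable class, and put $\CC=\bigcap_{p\mid n}\CC_p$. There is a regular extension $h/h_0$ with the following three properties:

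\noindent
{\rm 1)} $h$ is $n$-rich and $H=H_0\otimes_{h_0}h$ is a skew field;

\noindent
{\rm 2)} $\GG(H)=\CC$;

\noindent
{\rm 3)} a finite split embedding problem $G\to\Gal(L/H)$ has a solution if and only if $G\in\CC$.
\end{theo}

\subsection{The tower}

Fix $H_0$, $h_0$ and $n$ as in the theorem. We call an extension $e$ of $h_0$ \emph{anisotropic} if $H_0\otimes_{h_0}e$ is a skew field.

A \emph{protection} is a rule $\PP$ that attaches to each regular extension $k$ of $h_0$ a class $\PP(k)$ of finite Galois extensions of $k$. We require that $k\in\PP(k)$, and that $ek'\in\PP(k')$ whenever $e\in\PP(k)$ and $k'/k$ is regular. Given $\PP$, and for $k$ regular over $h_0$, we use three terms.

\vspace{1mm}
\noindent
-- An extension $k'/k$ is \emph{safe} if it is regular and $ek'$ is anisotropic for every anisotropic $e\in\PP(k)$.

\noindent
-- A finite Galois extension $\ell/k$ is \emph{remote} if there is a prime $p\mid n$ that divides $[\ell e:e]$ for every regular extension $k'/k$ and every $e\in\PP(k')$.

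\noindent
-- A finite group $G$ is \emph{protected} if, for all $k$, the class $\PP(k)$ contains every Galois extension of $k$ whose group is a quotient of $G$.
\vspace{1mm}

Safety is transitive and passes to unions of chains. Purely transcendental extensions are safe. A safe extension of $h_0$ is anisotropic, since $h_0\in\PP(h_0)$.

\begin{prop} \label{prop:tower}
For every protection $\PP$, there is a chain $h_0\subseteq h_1\subseteq\cdots$ of safe extensions whose union $h$ satisfies the following conditions:

\noindent
{\rm 1)} $h$ is $n$-rich;

\noindent
{\rm 2)} if $\ell/h_i$ is remote, then $\ell h$ is not anisotropic;

\noindent
{\rm 3)} if $G\to\Gal(\ell/h)$ is of type $n$, with $G$ protected and $\ell$ anisotropic, then this problem has an anisotropic solution.
\end{prop}

\begin{proof}
Let $k$ be a safe extension of $h_0$. Consider the following requirements on a safe extension $k'$ of $k$.

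\vspace{1mm}
\noindent
I) For a given remote extension $\ell/k$, the field $\ell k'$ is not anisotropic.

\noindent
II) A given problem $G\to\Gal(\ell/k)$ of type $n$ has a solution over $k'$. If $G$ is protected and $\ell$ is anisotropic, it has an anisotropic solution over $k'$.

\noindent
III) For a given smooth geometrically integral $k$-curve $C$ with a $k$-point, $C(k')\neq C(k)$.
\vspace{1mm}

Each single requirement is met in some safe extension of $k$. For I), use Proposition \ref{prop:weil}, with the prime $p$ that makes $\ell$ remote. For II), use Proposition \ref{prop:generic}. For III), take $k'=k(C)$ and use Lemma \ref{lem:points}.

The hypotheses of a requirement persist when $k$ is replaced by a safe extension. Moreover, a requirement met in $k'$ is met in every safe extension of $k'$. In case II) with $G$ protected, these two assertions hold because $\ell\in\PP(k)$ and the solution belongs to $\PP(k')$. The other cases are immediate.

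We can therefore well-order the requirements over $k$ and meet them one at a time, taking unions at limit ordinals. This gives a safe extension $k^+/k$ in which all of them are met. Define $h_{i+1}=h_i^+(t_i)$, with $t_i$ an indeterminate. The union $h$ is safe over every $h_i$ and every $h_i^+$.

Requirement I) gives 2). Every finite embedding problem over $h$ comes by base change from one over some $h_i$. So II), together with d), gives 3) and shows that all problems of type $n$ over $h$ have solutions.

A smooth geometrically integral $h$-curve $C$ with an $h$-point is defined, with that point, over some $h_i$. By III), $C(h_{j+1})\neq C(h_j)$ for all $j\geq i$. Hence $h$ is ample.

Finally, let $P_1,\dots,P_s\in h[T,X]$ be irreducible and of positive degree in $X$, and let $Q\in h[T]$ be non-zero. Choose $i$ such that $h_i$ contains all their coefficients. Then $Q(t_i)\neq0$, and each $P_j(t_i,X)$ is irreducible over $h_i^+(t_i)=h_{i+1}$. It remains irreducible over the regular extension $h$. Hence $h$ is Hilbertian.
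\end{proof}

\subsection{Proofs of the theorems}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Let $\PP(k)$ consist of the Galois extensions of $k$ with group in $\CC$. This is a protection, and every group in $\CC$ is protected. Let $h=\bigcup h_i$ be given by Proposition \ref{prop:tower}. Then 1) holds.

Let $\ell/h_i$ be a finite Galois extension whose group $G$ is not in $\CC$. We show that it is remote. Choose $p\mid n$ with $G\notin\CC_p$. Let $k'/h_i$ be regular and let $e\in\PP(k')$. The normal subgroup $N=\Gal(\ell k'/\ell k'\cap e)$ of $G$ has order $[\ell e:e]$. The group $G/N$ is a quotient of $\Gal(e/k')$, so it lies in $\CC_p$. As $\CC_p$ is $p$-stable and does not contain $G$, the prime $p$ divides $|N|$. Thus $\ell/h_i$ is remote.

Every finite Galois extension of $h$ comes from some $h_i$. By 2) of Proposition \ref{prop:tower}, those whose group is outside $\CC$ are not anisotropic. Theorem \ref{thm:dict} now gives $\GG(H)\subseteq\CC$, and hence the ``only if'' part of 3). The ``if'' part follows from 3) of Proposition \ref{prop:tower} and from Theorem \ref{thm:dict}. Taking $L=H$, we obtain $\CC\subseteq\GG(H)$.
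\end{proof}

Skew fields of every degree $n$ exist in every characteristic. For example, for a field $\kappa$, take the skew field of fractions of $\kappa(x_1,\dots,x_n)[u;\sigma]$, where $\sigma$ permutes the indeterminates cyclically.

\begin{proof}[Proof of Theorem \ref{thm:A}]
For 1), apply Theorem \ref{thm:main}, with $\CC_p$ the class of groups of order prime to $p$. The same theorem gives the ``if'' part of 2).

Conversely, let $H$ have degree $n=p^a$ and $n$-rich centre $h$. By Theorem \ref{thm:dict} and d), $\GG(H)$ is non-empty and closed under quotients. Suppose that $G/N\in\GG(H)$, with $|N|$ prime to $p$. Then $G/N\cong\Gal(\ell/h)$ for some $\ell$ such that $H_\ell$ is a skew field. Since $h$ is $n$-rich, the problem $G\to\Gal(\ell/h)$ has a solution $f$. As $[f:\ell]$ is prime to $p$, the algebra $H_f$ is a skew field. So $G\in\GG(H)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:B}]
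The implication iii) $\Rightarrow$ i) follows from Theorem \ref{thm:dict} and d), and i) $\Rightarrow$ ii) is clear.

Assume ii). We may suppose that $n=|G_2|\geq2$. Apply Proposition \ref{prop:generic} to a skew field of degree $n$ and to the problem $G_1\to\{1\}$. We obtain a skew field $H_0$ of degree $n$, with centre $h_0$, and an anisotropic Galois extension $e_0/h_0$ with group $G_1$. Take the protection $\PP(k)=\{k,e_0k\}$, let $h=\bigcup h_i$ be given by Proposition \ref{prop:tower}, and put $H=H_0\otimes_{h_0}h$. Since $h/h_0$ is safe, $e_0h$ is anisotropic, so $G_1\in\GG(H)$.

By ii), $G_2\in\GG(H)$. Hence there are an index $i$ and a Galois extension $\ell/h_i$ with group $G_2$ such that $\ell h$ is anisotropic. Suppose that $\ell\not\subseteq e_0h_i$, and let $p$ be a prime divisor of $[\ell e_0:e_0h_i]$. Then $p$ also divides $[\ell:h_i]=n$. Both degrees are unchanged by regular extensions of $h_i$, so $\ell/h_i$ is remote. This contradicts 2) of Proposition \ref{prop:tower}. Therefore $\ell\subseteq e_0h_i$, and $G_2$ is a quotient of $G_1$.
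\end{proof}

\begin{rk}
1) Let $H$ be as in 1) of Theorem \ref{thm:A}, and let $p\mid n$. Every finite group occurs over the centre of $H$, and also over $H(t)$ by \cite[Th\'eor\`eme B]{DL20}. Yet $\Zz/p\Zz$ does not occur over $H$. So the three commutative results recalled before question (A) all fail for skew fields if their hypotheses are placed on the centre.

\vspace{1mm}
\noindent
2) Let $\mathcal{S}$ be a non-empty class of finite $p$-groups that is closed under isomorphisms and quotients. The finite groups whose Sylow $p$-subgroups lie in $\mathcal{S}$ form a $p$-stable class. Hence $\mathcal{S}$ is exactly the class of $p$-groups that occur over some skew field of degree $p$ with Hilbertian and ample centre. For example, $\Zz/p\Zz$ can be the only non-trivial one.

\vspace{1mm}
\noindent
3) Let $\Sigma$ be any set of non-abelian finite simple groups. All of them have even order, so the finite groups with no quotient in $\Sigma$ form a $2$-stable class. Hence the non-abelian simple groups that occur over a quaternion division algebra with Hilbertian and ample centre can be prescribed arbitrarily.
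\end{rk}

\section{On existentially closed skew fields}

This last section is independent of the two previous ones and is devoted to Theorem \ref{thm:C}.

\subsection{Terminology} \label{ssec:ec}

Fix a field $k$. All skew fields in this section contain $k$ in their centres, and all homomorphisms are $k$-linear. ``Finitely generated'' means finitely generated as a skew field over $k$.

A skew field $K$ is \emph{existentially closed} if every finite system of non-commutative polynomial equations over $K$ that has a solution in some skew field containing $K$ has a solution in $K$. Conditions $y\neq0$ may be included in the system, since they can be written $yy'=1$. Such a $K$ has centre $k$, and every countable skew field embeds in a countable existentially closed one (see \cite[\S6.5]{Coh95}).

We use two further facts from \cite{Coh95}.

\vspace{1mm}
\noindent
e) Let $K_1$ and $K_2$ be skew fields with a common skew subfield $E$. Their ring coproduct over $E$ has a universal skew field of fractions $K_1\circ_EK_2$, which contains $K_1$ and $K_2$. Every automorphism of the ring coproduct extends uniquely to it (see \cite[\S\S4.5 and 5.3]{Coh95}).

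\noindent
f) If a finite group $G$ acts on a skew field $L$, and no element $g\neq1$ acts as an inner automorphism, then $L/L^G$ is Galois with group $G$ (see \cite[\S3.3]{Coh95}).

\subsection{Proof of Theorem \ref{thm:C}}

Let $G$ be a finite group. A \emph{central $G$-action} is a finitely generated skew field $M$ with an action of $G$, whose centre contains a finitely generated $G$-stable subfield $z$ on which $G$ acts faithfully.

\begin{lemma} \label{lem:descent}
For a central $G$-action, $M=M^G\otimes_{z^G}z$, and $M^G$ is finitely generated.
\end{lemma}

\begin{proof}
The first assertion is Galois descent for the $z$-vector space $M$. Let $b_1,\dots,b_r$ be a basis of $z$ over $z^G$. Write each member of a finite generating set of $M$ as $\sum y_jb_j$, with $y_j\in M^G$. Let $E\subseteq M^G$ be the skew field generated by all these coefficients and by the finitely generated field $z^G$. The subring $E\otimes_{z^G}z$ of $M$ has finite dimension over $E$, so it is a skew field. It contains the generators of $M$, so it equals $M$. Hence $E=M^G$.
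\end{proof}

\begin{lemma} \label{lem:step}
Let $K$ be existentially closed.

\noindent
{\rm 1)} There is a central $G$-action $M$ such that $M^G$ is a skew subfield of $K$.

\noindent
{\rm 2)} Given such an $M$ and an element $a\in K$, there are a central $G$-action $M'$ with $M^G\cup\{a\}\subseteq M'^G\subseteq K$ and a $G$-equivariant embedding $M\to M'$ that is the identity on $M^G$.
\end{lemma}

\begin{proof}
We begin with 2). Put $E=M^G$, and let $S$ be a finite generating set of $E$, given by Lemma \ref{lem:descent}. Write $z=z^G(\theta)$. Let $P$ be the minimal polynomial of $\theta$ over $z^G$, and choose $Q_g\in z^G[X]$ with $g(\theta)=Q_g(\theta)$ for each $g\in G$. By Lemma \ref{lem:descent}, $M\cong E[X]/(P)$, where $X$ is a central indeterminate.

Consider the following finite system over $K$, in unknowns $x$, $(y_g)_{g\in G}$ and $(u_g)_{g\in G}$:

\vspace{1mm}
\noindent
i) $x$ commutes with $S$, and $P(x)=0$;

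\noindent
ii) the $y_g$ are pairwise distinct, and they commute with one another and with $S\cup\{a,x\}$;

\noindent
iii) each $u_g$ is non-zero and commutes with $S\cup\{a\}$, and, for all $g,g'\in G$,
$$u_gx=Q_g(x)u_g,\qquad u_gy_{g'}=y_{gg'}u_g .$$

We first solve it in an extension of $K$. By e), $G$ acts on $M\circ_EK$, as given on $M$ and trivially on $K$. Let $\Omega$ be the rational function skew field over $M\circ_EK$ in central indeterminates $y_g$, on which $G$ acts by translation. For each $g$, let $\Omega_g$ be the skew field of fractions of the skew polynomial ring $\Omega[u_g;g]$. By e) again, the $\Omega_g$ embed over $\Omega$ in a common skew field. There the system is satisfied, with $x=\theta$.

Since $K$ is existentially closed, the system has a solution in $K$, which we denote by the same letters. Let $M'$ be the skew subfield of $K$ generated by $E$, $a$, $x$ and the $y_g$. By i), there is a homomorphism $j\colon M\to M'$ that is the identity on $E$ and sends $\theta$ to $x$. It is injective, because $M$ is a skew field.

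By iii), conjugation by $u_g$ induces an endomorphism $\tau_g$ of $M'$ such that
$$\tau_g\circ j=j\circ g,\qquad \tau_g(a)=a,\qquad \tau_g(y_{g'})=y_{gg'} .$$
Checking on generators, we find $\tau_1={\rm id}$ and $\tau_g\tau_{g'}=\tau_{gg'}$. So $G$ acts on $M'$, the map $j$ is equivariant, and $M'^G$ contains $E$ and $a$. By ii), the $y_g$ generate a subfield of the centre of $M'$ on which $G$ acts faithfully. This proves 2).

For 1), use the same argument with $E=k$, with $x$ and $a$ omitted, and with $K$ in place of $M\circ_EK$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:C}]
Let $K=\{a_1,a_2,\dots\}$ be countable and existentially closed. Lemma \ref{lem:step} gives central $G$-actions $M_0,M_1,\dots$, with
$$M_{i-1}^G\cup\{a_i\}\subseteq M_i^G\subseteq K,$$
and equivariant embeddings $M_{i-1}\to M_i$ that are the identity on $M_{i-1}^G$. Let $L$ be the direct limit along these embeddings. It is a skew field on which $G$ acts, and $L^G=\bigcup_iM_i^G=K$.

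Suppose that $g\in G$ acts on $L$ as conjugation by an element $w$. Then $w$ lies in some $M_i$, so $g$ is trivial on the centre of $M_i$. Hence $g=1$. By f), $L/K$ is Galois with group $G$.
\end{proof}

\begin{coro}
Every countable skew field embeds in a countable skew field with the same centre over which every finite group is a Galois group.
\end{coro}

\begin{proof}
Take $k$ to be the centre of the given skew field, embed the latter in a countable existentially closed skew field, and apply Theorem \ref{thm:C}.
\end{proof}

\subsection{Concluding remark}

Several cases are left open. The centres built in Proposition \ref{prop:tower} have infinite transcendence degree, so Theorems \ref{thm:A} and \ref{thm:B} say nothing about finitely generated centres. When $n$ is not a prime power, Theorem \ref{thm:main} gives only a sufficient condition for a class to be of the form $\GG(H)$. Finally, the proof of Theorem \ref{thm:C} uses countability, and we do not know whether the result holds for uncountable existentially closed skew fields.

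\end{document}
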